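# On the Fundamental Tradeoff between Feedback Rate and DoF over the $K$-User MISO-BC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiple-input single-output (MISO) broadcast channel (BC) with $M$ antennas, $K$ single-antenna users and i.i.d. fading. The receivers have global channel knowledge and may feed back anything they know, at a total rate of $C\log P$ bits per channel use. We show that the sum degrees-of-freedom (DoF) obey a square-root law in the product $KC$. As $K\to\infty$ and $C\to0$, the optimal sum DoF lies, up to a factor $1+o(1)$, between
$$\min\{M,\sqrt{KC}+\tfrac12\}\quad\text{and}\quad\min\{M,\sqrt{KC}+1\},$$
whether the feedback is instantaneous or completely outdated. In particular, the full $M$ DoF can be approached with the vanishing feedback cost $C=M(M-1)/K$, which is $K$ times smaller than that of quantized zero-forcing. No feedback strategy can lower the constant $M(M-1)$ below $(M-1)^2$. For all finite $M$, $K$ and $C$, we determine the optimal sum DoF to within universal constant factors.

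## I. Introduction

A transmitter with $M$ antennas sends independent messages $W_1,\dots,W_K$ to $K$ single-antenna users. In slot $t$, user $k$ observes
$$y_{k,t}=\boldsymbol h_{k,t}^{\mathsf T}\boldsymbol x_t+z_{k,t},\qquad k=1,\dots,K. \tag{1}$$
All fading coefficients and noise samples are independent $\mathcal{CN}(0,1)$, and the average transmit power is at most $P$.

Without channel state information at the transmitter (CSIT), this channel has one DoF. With perfect CSIT it has $\min\{M,K\}$. How much feedback is needed for the values in between is a long-studied question. Jindal [2] showed that zero-forcing keeps $M$ DoF if each of $M$ users feeds back $(M-1)\log P$ bits per channel realization. Maddah-Ali and Tse [3] showed that outdated CSIT also gives DoF gains.

Chen, Yang and Elia [1] formulated a feedback-vs-performance tradeoff in which the cost is the total quality of current CSIT. They found that $\min\{M,K\}>1$ DoF require a cost of $\min\{M,K\}$. Related tradeoffs were settled for two users with alternating CSIT [4], and for $M\ge K$ with delayed and imperfect current CSIT [5]. Davoodi and Jafar [6] proved that, under finite-precision CSIT, each DoF beyond the first costs at least one unit of precision.

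These works prescribe what is fed back, namely channel estimates, and their costs do not vanish as users are added. Multiuser diversity can reduce feedback [7], but it gives no DoF gain when $P\to\infty$ with $K$ fixed. Here we leave the content of the feedback free and count only its bits. We know of no earlier characterization of this tradeoff for general $M$ and $K$.

### A. Feedback model and cost

As in [1], [3], [4], every receiver knows all channel vectors. At the start of slot $t$, user $k$ sends a symbol from a finite set $\mathcal V_{k,t}$ over a noiseless link. The input $\boldsymbol x_t$ is a function of the messages and of the feedback received so far.

- With *delayed* feedback, the symbol is any function of the user's own outputs and of all channel vectors up to slot $t-1$.
- With *instantaneous* feedback, it may also depend on the channel vectors of slot $t$.

A pair $(d,C)$ is achievable if, for each $P$, there are codes of length $n\to\infty$ with vanishing error probability, sum rate at least $d\log P-o(\log P)$, and
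$$\frac1n\sum_{k,t}\log|\mathcal V_{k,t}|\le C\log P+o(\log P).$$
Thus $C$ is the feedback cost of *all users together*. Let $d_{\rm D}(C)\le d_{\rm I}(C)$ be the optimal sum DoF with delayed and with instantaneous feedback.

### B. Structure of the paper and summary of contributions

Section II states the results.

- Theorem 1 gives outer bounds that hold for arbitrary feedback.
- Theorem 2, the main result, determines the tradeoff to within half a DoF for many users and vanishing feedback.
- Theorem 3 determines it to within constant factors for all $M$, $K$ and $C$.
- Propositions 2 and 3 give schemes in which a few users feed back sums of their outputs on behalf of everyone.

The converse proofs are in Section III and the Appendix, and the schemes are in Section IV.

Several ideas come from earlier work. Matching slots by their channels is ergodic alignment [8], and our matching pattern is that of blind alignment [10]. The closest scheme is that of Kang and Choi [9], who match slots after the fact to obtain $2K/(K+2)$ DoF over the interference channel with delayed feedback. That one relayed bit can help two receivers at once appears in [11]. The converse uses the discretization of [6], collision estimates in the style of [6] and [12], and an analogue of the principal partition of a polymatroid [13].

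### C. Notation and conventions

Logarithms are to base 2, and $[K]=\{1,\dots,K\}$. The floor acts on each real and imaginary coordinate. Entropy is $H(\cdot)$ and differential entropy is $\mathsf h(\cdot)$. We write $\boldsymbol h_k$, $y_k$, $z_k$ for the length-$n$ sequences of user $k$, use set subscripts for collections of users, and let $\boldsymbol h=\boldsymbol h_{[K]}$. With $M$ and $K$ fixed, $a\lesssim b$ means
$$\limsup_{P\to\infty}\ \limsup_{n\to\infty}\ \frac{a-b}{n\log P}\le0 .$$

## II. Main results

### A. Outer bounds

**Theorem 1 (Outer bounds for arbitrary feedback).** For every $m\in[K]$,
$$d_{\rm I}(C)\le m+\lceil K/m\rceil\,C. \tag{2}$$
For all integers $c,L\ge1$ such that $q=2c-1$ satisfies $q+L\le K$,
$$\Big(1-\frac{q+L}{K}\Big)\,q\,d_{\rm I}(C)\le c^2+c-1+KC\Big(1+\frac qL+\frac{6q^2}{K}\Big). \tag{3}$$
Moreover, as with channel-state feedback,
$$d_{\rm I}(C)\le\min\{M,K\},\qquad d_{\rm D}(C)\le\frac{K}{1+\frac12+\dots+\frac1K}. \tag{4}$$

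*Proof.* See Section III. ∎

The next bound shows that global channel knowledge at the receivers is essential to our schemes.

**Proposition 1 (Local channel knowledge).** If each decoder knows only its own channel, then every achievable pair satisfies $d\le1+2C$.

*Proof.* See Section III-D. ∎

### B. Characterizations of the tradeoff

**Theorem 2 (Square-root law).** Let $K\to\infty$ and $C=C(K)\to0$, and let $M$ depend on $K$ in any way. Then
$$(1-o(1))\min\Big\{M,\sqrt{KC}+\frac12\Big\}\le d_{\rm D}(C)\le d_{\rm I}(C)\le(1+o(1))\min\big\{M,\sqrt{KC}+1\big\}.$$

*Proof.* Put $\kappa=KC=o(K)$.

For the upper bound, apply (3) with $c=\lfloor\sqrt\kappa\rfloor+1$ and $L=\lceil\sqrt K\rceil$. Since $q=o(\sqrt K)$,
$$d_{\rm I}\le(1+o(1))\,\frac{c^2+c-1+\kappa}{2c-1}.$$
The fraction is at most $\sqrt\kappa+1$, because $(\sqrt\kappa-c)(\sqrt\kappa-c+1)\le0$. The bound $d_{\rm I}\le M$ is in (4).

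For the lower bound, Proposition 2 below with $J=0$ gives $r(1-O(r^2/K))$ DoF at cost at most $r(r-1)/K$, for $2\le r\le M$ with $r<K$. Time division covers $r=1$. Choose $r$ with $r(r-1)\le\kappa<r(r+1)$, so that $r^2=o(K)$. If $M\le r$, use the scheme with $M$ antennas. Otherwise time-share between $r$ and $r+1$ antennas. Up to a factor $1-o(1)$, this gives
$$r+\frac{\kappa-r(r-1)}{2r}=\frac12+\frac r2+\frac{\kappa}{2r}\ge\frac12+\sqrt\kappa .\qquad∎$$

**Corollary 2.1 (Minimum feedback cost).** Fix $M$ and $1<d<M$. For either feedback timing, the least cost $C^\star$ of $d$ DoF satisfies
$$(d-1)^2\le\liminf_{K\to\infty}KC^\star\le\limsup_{K\to\infty}KC^\star\le\big(d-\tfrac12\big)^2 .$$
The sum DoF tends to $M$ at cost $M(M-1)/K$, and it cannot tend to $M$ unless $\liminf KC\ge(M-1)^2$.

**Example 1.** For $M=4$ and $K=1000$, Proposition 2 gives $3.95$ DoF with $0.012\log P$ bits of completely outdated feedback per channel use. Quantized zero-forcing uses $12\log P$ bits of instantaneous feedback for $4$ DoF.

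**Remark 1.** These results do not conflict with [1] or [6], which bound the quality of the transmitter's channel estimates. In our schemes, the feedback carries functions of the received data.

**Theorem 3 (All $M$, $K$, $C$).** Define
$$\mu_{\rm I}=\min\{M,\ K,\ 1+\sqrt{KC}\},\qquad \mu_{\rm D}=\min\Big\{M,\ \frac{K}{\log(2K)},\ 1+\sqrt{KC}\Big\}.$$
Then $\mu_{\rm I}/6\le d_{\rm I}(C)\le3\mu_{\rm I}$ and $\mu_{\rm D}/9\le d_{\rm D}(C)\le3\mu_{\rm D}$.

*Proof.* If $C\le K$, then (2) with $m=\max\{1,\lceil\sqrt{KC}\rceil\}$ gives $d_{\rm I}\le1+3\sqrt{KC}$. If $C>K$, this already follows from (4). The remaining upper bounds follow from (4) and $\sum_{k\le K}1/k\ge\frac12\log(2K)$.

One DoF is always achievable. For instantaneous feedback, take $r=\lfloor\min\{M,K/2,\sqrt{KC}\}\rfloor$, so that $\mu_{\rm I}\le2r+2$. If $r\ge2$, Proposition 3 gives at least $r/2$ DoF at cost at most $r^2/K\le C$. Hence $\mu_{\rm I}\le6d_{\rm I}$.

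For delayed feedback, take $r=\lfloor\min\{M,K/\log(2K),\frac12\sqrt{KC}\}\rfloor$, so that $\mu_{\rm D}\le2r+3$. If $r\ge2$, then $K\ge8$ and $r\le K/4$. Apply Proposition 2 with $J=\lceil\log r\rceil$. Then $3K/4\le\Theta\le K+r\log K\le2K$, so the scheme gives at least $3r/8$ DoF at cost at most $4r^2/K\le C$. Hence $\mu_{\rm D}\le9d_{\rm D}$. ∎

### C. Inner bounds

Let $r$ be an integer with $2\le r\le\min\{M,K-1\}$.

**Proposition 2 (Delayed feedback).** For an integer $J\ge0$, put $\Theta=K-r+(r-1)J+r(r-1)2^{-J}$. The following pair is achievable:
$$d=\frac{r(K-r)}{\Theta},\qquad C=\frac{r(r-1)(2-2^{-J})}{\Theta}.$$

**Proposition 3 (Instantaneous feedback).** The following pair is achievable:
$$d=\frac{r(K-r)}{K-1},\qquad C=\frac{r(r-1)}{K-1}.$$

*Proof.* Both are proved in Section IV. ∎

## III. Converse proof of Theorem 1

### A. Preliminaries

Fix codes achieving $(d,C)$. Let $W=W_{[K]}$, let $V$ be the entire feedback, and put
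$$\omega=(W,V),\qquad T=n\log P,\qquad N=H(W)\gtrsim dT,\qquad F=CT\gtrsim H(V).$$
The proofs of (2) and (3) use no property of the feedback except that $H(V)\lesssim F$ and that the input is a function of the finite random variable $\omega$.

Define $X_t=\lfloor\boldsymbol x_t\rfloor$, $X=(X_t)_{t\le n}$ and $Y_k=(\lfloor\boldsymbol h_{k,t}^{\mathsf T}X_t\rfloor)_{t\le n}$. We add a virtual user $0$, whose channel has the same law and is independent of everything else. Put
$$\iota_A=I(\omega;\boldsymbol h_A),\qquad \eta_k=H(W_k\mid Y_k,\boldsymbol h).$$

The channels of different users are independent, so $I(\omega;\boldsymbol h_k\mid\boldsymbol h_A)$ increases with the set $A\not\ni k$. By the chain rule, $\iota_A$ is superadditive over disjoint sets, and its mean over a uniformly random $q$-subset of $[K]$ is at most $\frac qK I(\omega;\boldsymbol h)$.

**Lemma 1.** $I(\omega;\boldsymbol h)+\sum_k\eta_k\lesssim F$.

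*Proof.* By Fano's inequality,
$$\eta_k\lesssim I(\omega;y_k\mid Y_k,\boldsymbol h)\le\mathsf h(y_k-Y_k)-\mathsf h(z_k\mid\omega,\boldsymbol h)\lesssim I(\omega;z_k\mid\boldsymbol h). \tag{5}$$
The last step holds because the entries of $y_k-Y_k$ have bounded second moments. The noises are independent, so the left side of the lemma is $\lesssim I(\omega;\boldsymbol h,z_{[K]})=I(V;\boldsymbol h,z_{[K]}\mid W)\le H(V)$. ∎

A *profile* is a vector $\lambda=(\lambda_t)_{t\le n}$ of nonnegative integers that is a function of $\omega$. It describes the input at resolution $2^{\lambda_t}$ in slot $t$:
$$X_\lambda=\big(\lambda,(\lfloor X_t/2^{\lambda_t}\rfloor)_{t\le n}\big),\qquad |\lambda|=2\sum_t\lambda_t .$$
For a function $U$ of $\omega$ and an integer $m\ge1$, define
$$\Phi_m(U)=\min_\lambda\ \big\{H(X_\lambda\mid U)+m\,\mathbb E|\lambda|\big\}.$$
This is nondecreasing in $m$. The next proposition identifies it as the output entropy of $m$ users whose channels are nearly independent of $\omega$.

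**Proposition 4.** We have $\Phi_m(U)\lesssim mT$, and $H(Y_k\mid X_\lambda,\boldsymbol h_k)\lesssim\mathbb E|\lambda|$ for every profile and every user. If $A'\subseteq A$ and $|A'|=m$, then
$$\Phi_m(U)-\iota_{A'}-\iota_A\ \lesssim\ H(Y_{A'}\mid U,\boldsymbol h_A)\ \lesssim\ \Phi_m(U). \tag{6}$$

We also need side information that removes the part of the input which $m$ users can resolve. On the remaining part, $m$ users see essentially independent outputs. For $B\subseteq[K]$, write $U_B=(V,W_B)$.

**Proposition 5.** For $m\in[K]$ and $B\subseteq[K]$ there are functions $S_m(B)$ of $\omega$ and numbers $\tau_m(B)$ with these properties.

1. $S_m(B)$ determines $U_B$, and it determines $S_{m'}(B')$ whenever $m'\le m$ and $B'\subseteq B$.
2. $H(Y_k\mid S_m(B),\boldsymbol h_k)\lesssim\tau_m(B)$ for $0\le k\le K$.
3. $\Phi_m(S_m(B))\gtrsim m\,\tau_m(B)$.
4. $H(S_m(B)\mid U_B)+m\,\tau_m(B)\lesssim\Phi_m(U_B)$, and $\Phi_{m+1}(U_B)\lesssim\Phi_m(U_B)+\tau_m(B)$.

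Both propositions are proved in the Appendix.

### B. Proof of (2)

Split the users into $p=\lceil K/m\rceil$ sets $A_1,\dots,A_p$, each of size $m$ except possibly the last, which may be smaller. Let $U_i$ be the messages of the first $i$ sets. Then
$$H(W_{A_i})\le H(Y_{A_i}\mid U_{i-1},\boldsymbol h)-H(Y_{A_i}\mid U_i,\boldsymbol h)+\sum_{k\in A_i}\eta_k .$$
By (6), the first entropy on the right is $\lesssim\Phi_m(U_{i-1})$. The second is $\gtrsim\Phi_m(U_i)-\iota_{A_i}-F$ for $i<p$, and it is nonnegative for $i=p$. Summing over $i$ and using Lemma 1 gives $N\lesssim mT+(p-1)F+F$. ∎

### C. Proof of (3)

For $j\in B$, define the entropy deficit
$$\delta_m(B,j)=\tau_m(B)-H(Y_j\mid S_m(B),\boldsymbol h).$$
We show that feedback limits these deficits, while decodability forces them to be large.

**Step 1: the deficits share one budget.** Let $A=\{j_1,\dots,j_q\}\subseteq B$. Write $S_m=S_m(B)$ and $Y_{<m}=(Y_{j_1},\dots,Y_{j_{m-1}})$. By (6) and properties 2 and 3,
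$$H(Y_{j_m}\mid S_m,Y_{<m},\boldsymbol h_A)\gtrsim m\tau_m(B)-2\iota_A-(m-1)\tau_m(B).$$
Since conditioning reduces entropy,
$$\delta_m(B,j_m)\lesssim2\iota_A+I(Y_{j_m};\boldsymbol h_{A^c}\mid S_m,Y_{<m},\boldsymbol h_A).$$
The $S_m$ are nested, so these mutual informations are distinct terms in the chain rule for
$$I(S_1,Y_{j_1},S_2,Y_{j_2},\dots,S_q,Y_{j_q};\boldsymbol h_{A^c}\mid\boldsymbol h_A)\le I(\omega;\boldsymbol h).$$
Therefore
$$\sum_{m=1}^q\delta_m(B,j_m)\lesssim F+2q\,\iota_A. \tag{7}$$

**Step 2: decoding forces a deficit.** Write $S=S_m(B)$ and $S^-=S_m(B\setminus\{j\})$. Since $S$ determines $S^-$,
$$H(Y_j\mid S,\boldsymbol h)=H(Y_j\mid S^-,\boldsymbol h)+H(S\mid S^-,Y_j,\boldsymbol h)-H(S\mid S^-,\boldsymbol h).$$
The same identity holds with $\boldsymbol h_j$ in place of $\boldsymbol h$. We compare the two identities term by term, using that $S$ determines $W_j$:
$$\begin{aligned}
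H(Y_j\mid S^-,\boldsymbol h)&\le H(Y_j\mid S^-,\boldsymbol h_j),\\
H(S\mid S^-,Y_j,\boldsymbol h)&\le\eta_j+H(S\mid S^-,Y_j,\boldsymbol h_j)-H(W_j\mid S^-,Y_j,\boldsymbol h_j),\\
H(S\mid S^-,\boldsymbol h)&\ge H(S\mid S^-,\boldsymbol h_j)-I(S;\boldsymbol h\mid S^-).
\end{aligned}$$
With property 2, this gives
$$\delta_m(B,j)\gtrsim H(W_j\mid S^-,Y_j,\boldsymbol h_j)-\eta_j-I(S;\boldsymbol h\mid S^-).$$

Next we replace user $j$ by the virtual user. Expand
$$H(W_j\mid S^-,Y_j,\boldsymbol h_j)=H(W_j\mid S^-,\boldsymbol h_j)+H(Y_j\mid S^-,W_j,\boldsymbol h_j)-H(Y_j\mid S^-,\boldsymbol h_j).$$
Compare this with the same expansion for $(Y_0,\boldsymbol h_0)$. The first term falls short of its counterpart by at most $\iota_j$. By (6) with one user, the second falls short by $\lesssim2\iota_j$, and the subtracted term is $\lesssim$ its counterpart. Hence
$$\delta_m(B,j)\gtrsim H(W_j\mid S^-,Y_0,\boldsymbol h_0)-3\iota_j-\eta_j-I(S;\boldsymbol h\mid S^-). \tag{8}$$

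**Step 3: the total uncertainty left at the virtual user.** Fix any $B$, and put $N_B=H(W\mid U_B)$ and $G_m=N_B-\Phi_m(U_B)$. The sequence $G_m$ is nonincreasing, and $G_m\gtrsim N_B-mT$. By properties 2 and 4,
$$\begin{aligned}
H(W\mid S_m(B),Y_0,\boldsymbol h_0)&\gtrsim N_B-H(S_m(B)\mid U_B)-\tau_m(B)\\
&\gtrsim G_m+(m-1)\tau_m(B)\\
&\gtrsim G_m+(m-1)(G_m-G_{m+1}).
\end{aligned}$$
Summed over $m\le q$, the right side equals $G_1+2\sum_{m=2}^qG_m-(q-1)G_{q+1}$. Since $q-1=2(q-c)$, the terms with $c<m\le q$ absorb the negative term. What remains is at least $G_1+2\sum_{m=2}^cG_m$. Thus
$$\sum_{m=1}^qH(W\mid S_m(B),Y_0,\boldsymbol h_0)\gtrsim qN_B-(c^2+c-1)T. \tag{9}$$

**Step 4: averaging.** Order the users uniformly at random, and let $B_b$ be the first $b$ of them. Draw $b$ uniformly from $\{q,\dots,q+L-1\}$ and set $B=B_b$. Let $(j_1,\dots,j_q)$ be a uniformly random tuple of distinct members of $B$.

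For each $m$, the pair $(B\setminus\{j_m\},j_m)$ is distributed as $B_{b-1}$ together with the $b$-th user. Expectations over these choices satisfy the following bounds.

- By Lemma 1 and the properties of $\iota$, we have $\mathbb E\,\iota_A\lesssim qF/K$ and $\mathbb E[3\iota_{j_m}+\eta_{j_m}]\lesssim3F/K$.
- The variables $S_m(B_b)$ are nested in $b$. By the chain rule, $\mathbb E\,I(S;\boldsymbol h\mid S^-)\le I(\omega;\boldsymbol h)/L\lesssim F/L$.
- Given $B_{b-1}$, the $b$-th user is uniform on its complement. By subadditivity of entropy, the first term of (8) has mean at least $\frac1K\,\mathbb E\,H(W\mid S_m(B_{b-1}),Y_0,\boldsymbol h_0)$.
- Since $N_B\ge H(W_{B^c})-H(V)$, we have $\mathbb E\,N_{B_{b-1}}\gtrsim\big(1-\frac{q+L}K\big)N-F$.

Combining (7), (8) and (9),
$$F+\frac{2q^2F}{K}\gtrsim\frac1K\Big[q\Big(1-\frac{q+L}K\Big)N-qF-(c^2+c-1)T\Big]-\frac{3qF}K-\frac{qF}L .$$
Multiply by $K/T$ and use $2q^2+4q\le6q^2$ to obtain (3). ∎

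### D. Proof of (4) and Proposition 1

The first bound in (4) is the cut-set bound with all receivers cooperating.

The second is the bound of [3], and we check that it allows output feedback. By Fano's inequality,
$$H(W_k)\lesssim\mathsf h(y_{[k]}\mid W_{[k-1]},\boldsymbol h)-\mathsf h(y_{[k]}\mid W_{[k]},\boldsymbol h).$$
With delayed feedback, the pairs $(\boldsymbol h_{j,t},y_{j,t})$ are exchangeable in $j$ given the messages and the past. Apply the chain rule over time, drop the past outputs of user $k+1$ from the conditioning, and use Han's inequality in each slot. This gives
$$\tfrac1{k+1}\,\mathsf h(y_{[k+1]}\mid W_{[k]},\boldsymbol h)\le\tfrac1k\,\mathsf h(y_{[k]}\mid W_{[k]},\boldsymbol h).$$
Also $\mathsf h(y_{[K]}\mid W,\boldsymbol h)=\mathsf h(z_{[K]})>0$. Hence $\sum_kH(W_k)/k\lesssim T$, and averaging over the orderings of the users proves the bound.

For Proposition 1, the argument of (5) gives $H(W_k\mid Y_k,\boldsymbol h_k)\lesssim I(\omega;z_k\mid\boldsymbol h_k)$. By (6),
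$$H(W_k)\lesssim\Phi_1(W_{[k-1]})-\Phi_1(W_{[k]})+2I(\omega;\boldsymbol h_k,z_k).$$
The pairs $(\boldsymbol h_k,z_k)$ are independent, so summing over $k$ gives $N\lesssim T+2F$. ∎

## IV. Details of achievability proofs

We use only the first $r$ antennas. Users $1,\dots,K'$, where $K'=K-r$, are *served*. The other $r$ users are *helpers*, and only they feed back. Rotating these roles gives all users equal rates.

### A. The idea, for $r=2$

Ignore noise for the moment. The transmitter sends data vectors in $\mathbb C^2$, each intended for one served user. Afterwards, the receivers sort the slots into groups $t_1,\dots,t_{K'}$ with the following pattern.

| Slot | Input | Channel of served user $j$ | Helpers' channel matrix |
|---|---|---|---|
| $t_j$ | $\boldsymbol u_j$ | not parallel to $\boldsymbol g_j$ | $G$ |
| $t_i,\ i\ne j$ | $\boldsymbol u_i$ | $\boldsymbol g_j$ | $G$ |

By adding their outputs, the two helpers obtain $G\boldsymbol s$, where $\boldsymbol s=\sum_i\boldsymbol u_i$. They feed back these two numbers, and the transmitter broadcasts them in two slots.

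User $j$ computes $\boldsymbol g_j^{\mathsf T}\boldsymbol s$ and subtracts what it overheard in the slots $t_i$, $i\ne j$. This leaves $\boldsymbol g_j^{\mathsf T}\boldsymbol u_j$, its second equation for $\boldsymbol u_j$. Thus two feedback symbols deliver one equation to each of $K'$ users.

### B. Common ingredients

**Quantized channels.** Round each real coordinate of a channel vector to the nearest multiple of $P^{-1/2}$. If some coordinate exceeds $\log P$ in magnitude, replace the vector by a symbol $*$. Call the result $\boldsymbol q_j$ for user $j$, and let $G$ be the $r\times r$ matrix of the helpers' quantized vectors.

The $\boldsymbol q_j$ are i.i.d. over users and slots and take finitely many values. Their law is invariant under the cyclic coordinate shift $\Pi$, with $\Pi*=*$.

A slot is *bad* if any of the following holds:

- some $\boldsymbol q_j$ equals $*$;
- $G$, or some circulant matrix $[\boldsymbol q_j,\Pi\boldsymbol q_j,\dots,\Pi^{r-1}\boldsymbol q_j]$, has a singular value below $1/\log P$;
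- some user's gain from antenna 1 has magnitude below $1/\log P$.

The unquantized matrices are almost surely invertible, so a slot is bad with probability $\varepsilon(P)\to0$.

An error is *small* if its mean square, given the channels, is $(\log P)^{O(1)}$. All inputs will have norm at most $\sqrt P$. So in a slot that is not bad, user $j$ observes $\boldsymbol q_j^{\mathsf T}\boldsymbol x$ up to a small error. In what follows, $o(n)$ is meant in probability as $n\to\infty$ with $P$ fixed.

**Packets.** A *packet of level $l$* is a sum $\boldsymbol s$ of $K'2^l$ data vectors, together with a *demand* $D=(D_1,\dots,D_{K'})$. Each $D_j$ is a list of $2^l$ quantized vectors. The packet is *delivered* when each served user $j$ knows $\boldsymbol g^{\mathsf T}\boldsymbol s$, up to a small error, for every $\boldsymbol g\in D_j$.

**Reports.** Suppose that, up to a small error, $\boldsymbol s$ is the sum of the inputs of a bounded number of slots with the same $G$. Each helper adds its outputs in those slots and so obtains its entry of $G\boldsymbol s$. It clips this number to a disc of radius $O(\sqrt P\log P)$ that contains the exact value, rounds it, and feeds it back with $\log P+O(\log\log P)$ bits.

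Reports are sorted by $G$. One helper first sends the number of packets for each value of $G$, which takes $O(\log n)$ bits. The transmitter inverts $G$ and projects the result onto the ball of radius $\sqrt P$. If no bad slot is involved, it then knows $\boldsymbol s$ up to a small error. If $G$ is singular or contains $*$, it uses zero.

### C. Proof of Proposition 2

Let $n$ be a multiple of $2^J$. Each served user has $n$ data vectors in $\mathbb C^r$. Their entries are independent and uniform on the disc of radius $\sqrt{P/r}\,/(K2^J)$ about the origin. Each phase has a fixed length and is padded when necessary.

**Phase 1 ($K'n$ slots).** Each data vector is sent once. The receivers then perform the following grouping for each $\ell=1,\dots,r-1$.

A slot carrying data of user $i$ receives the label obtained from $(\boldsymbol q_1,\dots,\boldsymbol q_K)$ by replacing $\boldsymbol q_i$ with $\Pi^\ell\boldsymbol q_i$. For each label $(\boldsymbol g_1,\dots,\boldsymbol g_K)$, the receivers form as many disjoint groups as possible, each containing one slot of every served user with that label. The labels have the same law for every $i$. By the law of large numbers, only $o(n)$ slots are left over.

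Each group defines a level-0 packet $\boldsymbol s=\sum_i\boldsymbol u_i$ with $D_j=(\boldsymbol g_j)$, and the helpers report it. If this packet is delivered, user $j$ subtracts its outputs in the other slots of the group and obtains $(\Pi^\ell\boldsymbol q_j)^{\mathsf T}\boldsymbol u_j$, where $\boldsymbol q_j$ is its channel in its own slot. It also observed $\boldsymbol q_j^{\mathsf T}\boldsymbol u_j$ directly. So the $r-1$ packets containing $\boldsymbol u_j$ let it invert the circulant matrix and recover $\boldsymbol u_j$.

For $l=0$, the following property holds, where $\Pr$ denotes the i.i.d. law of quantized vectors:

$(*)_l$ There are at most $(r-1)2^{-l}n$ packets of level $l$, and $(r-1)2^{-l}n\Pr(D)+o(n)$ of them have demand $D$.

**Phase 2 ($(r-1)n$ slots for each $l=0,\dots,J-1$).** The transmitter sends each level-$l$ packet in $2^l$ consecutive slots. Let $Q=(Q_1,\dots,Q_{K'})$ list the served users' quantized channels in these slots. Let $G$ be the helpers' matrix in the first of them.

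The receivers pair a packet $\boldsymbol s$ of type $(D,Q,G)$ with another packet $\tilde{\boldsymbol s}$ of type $(Q,D,G)$. The new channels are independent of the past. By $(*)_l$, the number of packets of type $(D,Q,G)$ is
$$(r-1)2^{-l}n\Pr(D)\Pr(Q)\Pr(G)+o(n).$$
This is symmetric in $D$ and $Q$, so all but $o(n)$ packets are paired.

Each pair defines the level-$(l+1)$ packet $\boldsymbol s+\tilde{\boldsymbol s}$, whose demand is the concatenation of $D$ and $Q$. Using the two orders of concatenation equally often gives $(*)_{l+1}$. The helpers can report the new packet, since they observed $G\boldsymbol s$ and $G\tilde{\boldsymbol s}$.

Delivering the new packet delivers both old ones. For $\boldsymbol g\in D_j$, user $j$ observed $\boldsymbol g^{\mathsf T}\tilde{\boldsymbol s}$, and subtracts it to obtain $\boldsymbol g^{\mathsf T}\boldsymbol s$. For $\boldsymbol g\in Q_j$, it observed $\boldsymbol g^{\mathsf T}\boldsymbol s$, and subtracts it to obtain $\boldsymbol g^{\mathsf T}\tilde{\boldsymbol s}$.

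**Phase 3 ($r(r-1)2^{-J}n$ slots).** The transmitter sends the $r$ entries of each level-$J$ packet one at a time from antenna 1. Every user learns the whole vector, so the packet is delivered.

**Rate and cost.** The recovery of one data vector involves a bounded number of slots, and each slot is involved for a bounded number of data vectors. Recovery succeeds with a small error unless one of these slots is bad, or a slot or packet was left unmatched. These events depend only on the channels. They affect an expected fraction $O(\varepsilon(P))+o(1)$ of the data vectors.

The data vectors are independent. A Gaussian bound on the entropy of the estimation errors therefore gives, for each served user and sufficiently large $n$,
$$I(\text{data of user }j;\ y_j\mid\boldsymbol h)\ge rn\,(\log P-o(\log P)).$$
Independent repetitions of the whole block form a memoryless channel to each user. Independent random codebooks over these repetitions achieve this mutual information.

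A block lasts $\Theta n$ slots and carries $rK'n$ data symbols. Its feedback consists of
$$r\sum_{l=0}^J(r-1)2^{-l}n=r(r-1)(2-2^{-J})n$$
symbols of $\log P+o(\log P)$ bits each, plus $O(\log n)$ bits. This proves the proposition. Any fixed additional feedback delay only adds idle slots between phases. ∎

### D. Proof of Proposition 3

Run Phase 1 with $J=0$, but let the helpers initially send only the number of packets for each $G$. The delivery phase has $(r-1)n$ slots. It contains one run for each $G$, whose length is the corresponding number of packets.

At the start of a slot in the run for $G$, the helpers know the current vectors $\boldsymbol q_1,\dots,\boldsymbol q_{K'}$. They report the first undelivered packet with that $G$ and with $D_j=(\boldsymbol q_j)$ for all $j$. If there is none, they report zeros. The transmitter sends its estimate of $\boldsymbol s$, and user $j$ receives $\boldsymbol q_j^{\mathsf T}\boldsymbol s$. Thus one slot delivers the packet.

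Within each run, the demands and the current channels have the same limiting empirical law. Hence all but $o(n)$ packets are delivered. A block lasts $(K'+r-1)n=(K-1)n$ slots and uses $r(r-1)n$ feedback symbols. The rate analysis is unchanged. ∎

## V. Conclusions

When the receivers have global channel knowledge and may feed back functions of their outputs, the total feedback needed for $d$ DoF is about $(d^2/K)\log P$ bits per channel use. This cost decreases with the number of users, and in the regime of Theorem 2 it is the same for delayed and instantaneous feedback to within half a DoF.

We have not closed that half-DoF gap. The schemes also need blocks long enough to match finely quantized channels, so the tradeoff under a latency constraint remains open.

## VI. Appendix: Proof details of Propositions 4 and 5

### A. Proof of Proposition 4

Let $\theta=1/\log P$ with $P\ge16$. The function $w(\lambda)=(1-4^{-\theta})^n2^{-\theta|\lambda|}$ is a probability mass function on vectors of $n$ nonnegative integers, and $(1-4^{-\theta})^{-1}=O(\log P)$. Therefore
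$$H(\lambda)\le\theta\,\mathbb E|\lambda|+n\,O(\log\log P). \tag{10}$$
In particular, $H(\lambda)\lesssim0$ whenever $\mathbb E|\lambda|=O(T)$.

**Upper bounds.** Let $\lambda_t$ be the least nonnegative integer such that all real coordinates of $X_t$ have magnitude below $2^{\lambda_t}$. The power constraint and Jensen's inequality give $\mathbb E|\lambda|\lesssim T$. Also $H(X_\lambda)\le H(\lambda)+2Mn\lesssim0$. Hence $\Phi_m(U)\lesssim mT$. Consequently every minimizing profile has $\mathbb E|\lambda|\lesssim T$ and $H(\lambda)\lesssim0$.

Now let $\lambda$ be any profile. Given $X_\lambda$ and $\boldsymbol h_{k,t}$, the $t$-th entry of $Y_k$ takes $O\big((1+\|\boldsymbol h_{k,t}\|)^24^{\lambda_t}\big)$ values. So $H(Y_k\mid X_\lambda,\boldsymbol h_k)\le\mathbb E|\lambda|+O(n)$, regardless of the dependence between $\omega$ and $\boldsymbol h_k$. Applying this to a minimizing profile proves the right inequality of (6).

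**Lower bound.** Conditioning on $\boldsymbol h_A$ instead of $\boldsymbol h_{A'}$ lowers the entropy in (6) by at most $\iota_A-\iota_{A'}$. It therefore suffices to treat $A=A'$.

Given $\omega$, draw $X'$ from the conditional law of $X$ given $U=U(\omega)$. Let $p(\omega,\boldsymbol g)$ be the probability that $X'$ and $X(\omega)$ produce the same $Y_A$ under the channel value $\boldsymbol g$. Let $\bar p(\omega)$ be its average over an independent Gaussian $\boldsymbol g$.

The quantity $\mathbb E[-\log p(\omega,\boldsymbol h_A)]$ exceeds $H(Y_A\mid U,\boldsymbol h_A)$ by a conditional divergence. By data processing, this divergence is at most $I(X;\boldsymbol h_A\mid U)\le\iota_A$. The Donsker–Varadhan inequality, applied for each $\omega$, gives $\mathbb E\log p(\omega,\boldsymbol h_A)\le\mathbb E\log\bar p(\omega)+\iota_A$. Thus
$$H(Y_A\mid U,\boldsymbol h_A)\ge-\mathbb E\log\bar p(\omega)-2\iota_A. \tag{11}$$

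Fix values of $X$ and $X'$. Let $\lambda_t\ge0$ be the least integer such that all real coordinates of $\boldsymbol v_t=X_t-X'_t$ have magnitude below $2^{\lambda_t}$. Equal outputs at one user in slot $t$ require $|\boldsymbol g^{\mathsf T}\boldsymbol v_t|^2<2$. For a Gaussian channel vector, this has probability at most
$$\min\{1,\ 2/\|\boldsymbol v_t\|^2\}\le8\cdot4^{-\lambda_t}.$$
So all $mn$ outputs agree with probability at most $8^{mn}2^{-m|\lambda|}$.

Moreover, each real coordinate of $\lfloor X'_t/2^{\lambda_t}\rfloor$ differs from that of $\lfloor X_t/2^{\lambda_t}\rfloor$ by at most one. For a fixed $\lambda$ and an index vector $a$, let $\nu(\lambda,a\mid U)$ be the conditional probability that the index vector $(\lfloor X'_t/2^{\lambda_t}\rfloor)_t$ is within one of $a$ in every real coordinate. Then $\sum_a\nu(\lambda,a\mid U)=3^{2Mn}$, and
$$\bar p(\omega)\le8^{mn}\sum_\lambda2^{-m|\lambda|}\nu(X_\lambda\mid U)\le8^{mn}(1-4^{-\theta})^{-n}\max_\lambda\,2^{-(m-\theta)|\lambda|}\nu(X_\lambda\mid U).$$
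Let $\lambda=\lambda(\omega)$ attain the maximum. It is a profile, and
$$-\mathbb E\log\bar p\gtrsim(m-\theta)\,\mathbb E|\lambda|+\mathbb E[-\log\nu(X_\lambda\mid U)].$$
For each value of $U$, the function $3^{-2Mn}w(\lambda)\nu(\lambda,a\mid U)$ is a probability mass function on pairs $(\lambda,a)$. Hence
$$H(X_\lambda\mid U)\lesssim\theta\,\mathbb E|\lambda|+\mathbb E[-\log\nu(X_\lambda\mid U)].$$
Combining the last two inequalities,
$$-\mathbb E\log\bar p\gtrsim H(X_\lambda\mid U)+(m-2\theta)\,\mathbb E|\lambda|\ge(1-2\theta)\,\Phi_m(U)\gtrsim\Phi_m(U).$$
Together with (11), this proves the left inequality of (6). ∎

### B. Proof of Proposition 5

Fix one minimizing profile for each $\Phi_{m'}(U_{B'})$. Given $(m,B)$, list those with $m'\le m$ and $B'\subseteq B$ as $\lambda^1,\dots,\lambda^p$, beginning with the profile for $(m,B)$. The number $p$ is bounded in terms of $K$.

Write $\wedge$ and $\vee$ for the slotwise minimum and maximum. Put
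$$\Lambda^i=\lambda^1\wedge\dots\wedge\lambda^i,\qquad \Sigma^i=(X_{\lambda^1},\dots,X_{\lambda^i}).$$
Then $\Sigma^i$ determines $X_{\Lambda^i}$. Define
$$S_m(B)=(U_B,\Sigma^p),\qquad \tau_m(B)=\mathbb E|\Lambda^p| .$$
Property 1 holds by construction, and property 2 follows from Proposition 4.

We claim that for every $i$,
$$H(\Sigma^i\mid U_B)+m\,\mathbb E|\Lambda^i|\lesssim\Phi_m(U_B). \tag{12}$$
For $i=1$ this is the definition of $\lambda^1$. For the inductive step, write $\Lambda=\Lambda^i$, and let $\lambda'=\lambda^{i+1}$ be the minimizer for $(m',B')$. Dyadic cells are nested, so $X_{\Lambda\vee\lambda'}$ is a function of $(\Sigma^i,\lambda')$ and also a function of $(X_{\lambda'},\Lambda)$. Therefore
$$\begin{aligned}
H(X_{\lambda'}\mid\Sigma^i,U_B)&\le H(\lambda')+H(X_{\lambda'}\mid X_{\Lambda\vee\lambda'},U_{B'})\\
&\le H(\lambda')+H(\Lambda)+H(X_{\lambda'}\mid U_{B'})-H(X_{\Lambda\vee\lambda'}\mid U_{B'})\\
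&\lesssim m'\,\mathbb E\big[|\Lambda\vee\lambda'|-|\lambda'|\big]\\
&\le m\,\mathbb E\big[|\Lambda|-|\Lambda\wedge\lambda'|\big].
\end{aligned}$$
The third line uses (10) and the optimality of $\lambda'$. The last line uses $m'\le m$ and $|\Lambda\vee\lambda'|+|\Lambda\wedge\lambda'|=|\Lambda|+|\lambda'|$. This proves (12) for $i+1$.

The case $i=p$ of (12) is the first part of property 4. Using $\Lambda^p$ as a candidate in the definition of $\Phi_{m+1}(U_B)$ gives the second part.

Finally, for every profile $\lambda$,
$$H(X_\lambda\mid S_m(B))+m\,\mathbb E|\lambda|\ge\Phi_m(U_B)-H(S_m(B)\mid U_B)\gtrsim m\,\tau_m(B),$$
which is property 3. ∎
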